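\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{cor}[thm]{\textsc{Corollary}}
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{question}[thm]{\textsc{Question}}
\theoremstyle{definition}
\newtheorem{example}[thm]{\textsc{Example}}
\newtheorem*{defn}{\textsc{Definition}}
\newtheorem*{rem*}{\textsc{Remark}}

\newcommand{\h}{\mathcal H}
\newcommand{\Gr}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{\textsc{Contractive Representations of Fourier Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the locally compact groups $G$ for which every contractive Hilbert space representation of the Fourier algebra $A(G)$ is a $*$-representation. This happens exactly when $G$ contains no compact simple Lie group of rank at least two and the symmetric space attached to its identity component has dimension at most two. Thus the property holds for $SU(2)$ and $SL_2(\R)$, and fails for $SU(3)$, $SL_2(\C)$ and $SL_2(\R)\times SL_2(\R)$. The counterexamples are regular representations of Beurling-Fourier algebras. They give a negative answer to the contractive form of a question of Brannan and Youn. For a suitable compact group we obtain a contractive representation which is not completely bounded.
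\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 43A30, 46L07, 22D25, 47L55.

\section{\textsc{Introduction}}

Let $G$ be a locally compact group and $\lambda$ its left regular representation. Eymard's Fourier algebra $A(G)$ \cite{Eym} is the algebra of functions $\langle\lambda(\cdot)\xi,\eta\rangle$, $\xi,\eta\in L^2(G)$. It takes its norm and its operator space structure from its dual, the group von Neumann algebra $VN(G)$. By a \emph{representation} of $A(G)$ we mean a homomorphism $\pi:A(G)\to B(\h)$, possibly degenerate, where $\h$ is a Hilbert space. It is a \emph{$*$-representation} if
$$\pi(\bar u)=\pi(u)^*,\qquad u\in A(G).$$
Every $*$-representation extends to $C_0(G)$ and is therefore completely contractive.

For the group algebra $L^1(G)$, contractive representations and $*$-representations are the same, because a group of invertible contractions consists of unitaries. The dual problem goes back, for completely contractive maps, to Effros and Ruan \cite{ER} and to Brannan and Samei \cite{BS}. Brannan and Youn \cite[Question 1]{BY} ask, for all locally compact quantum groups, whether each ``(completely) contractive'' representation of the convolution algebra is a $*$-representation.

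The published answers are all positive, and concern the completely contractive form of the question. They cover $A(G)$ for [SIN]-groups \cite{BS}, for amenable groups \cite{BDS}, and for groups whose identity component $G_e$ is amenable \cite{LSS}. Khosravi and Youn \cite{KY} recently added all compact and all discrete quantum groups. These results do not reach representations which are only contractive, since such a representation need not be given by a bounded operator in $VN(G)\bar\otimes B(\h)$. Here the answer is positive for totally disconnected groups, by an argument with idempotents \cite[Remark 2.2]{LSS}. It is also positive for virtually abelian groups, where contractive maps on $A(G)$ are completely contractive \cite{FW}. Choi and Samei \cite{CS} found bounded representations of $A(\mathbb F_2)$ that are not completely bounded, but by the idempotent argument these cannot be contractive. We know of no earlier contractive counterexample.

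In this paper we settle the contractive problem for every locally compact group. The quotient of $G_e$ by its largest closed amenable normal subgroup is a finite product $S$ of connected non-compact simple Lie groups with trivial centre. Put
$$d(G)=\dim S/K,$$
where $K$ is a maximal compact subgroup of $S$. Then $d(G)\le2$ means that $S$ is trivial or $PSL_2(\R)$. We prove that all contractive representations of $A(G)$ are $*$-representations if and only if
\begin{center}
\emph{$d(G)\leq 2$, and no compact connected simple Lie group\\ of rank at least two is a closed subgroup of $G$}
\end{center}
(Theorem~\ref{main}). Here ``simple'' refers to the Lie algebra. The same condition describes the groups for which all contractive representations are completely contractive. When it fails, there is a counterexample that is non-degenerate and completely bounded.

Our counterexamples have the form of a construction of Giselsson and Turowska \cite{GT}, who describe the multiplicative objects of a Beurling-Fourier algebra as quotients by a weight inverse $\omega\in VN(G)$. A character $\sigma$ is studied through the operator $\sigma\omega^{-1}$. The regular representation is obtained by dividing multiplication operators by $\omega$,
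$$u\mapsto\omega^{-1}M_u\,\omega,$$
and an inequality for the coproduct of $\omega$ makes it contractive for the weighted norm. We ask when this quotient is contractive for the \emph{unweighted} norm. It turns out that these quotients detect every failure of the property above.

For the weights we use, contractivity follows from a uniform bound on local integrals of $(1-|u|^2)^{-1}$, with $u$ in the unit ball of $A(G)$. The set where $|u|=1$ is empty or a coset of a subgroup, and the inverse square of the distance to a submanifold is integrable exactly in codimension at least three. This is the source of the threshold. In high codimension, the uniform bound comes from the Brunn--Minkowski inequalities of Jing, Tran and Zhang \cite{JTZ} and of Machado \cite{Mac}. In codimension two, the divergence of the same integral forces an arbitrary contractive representation to be selfadjoint.

Section 2 attaches representations to weights and gives two criteria for contractivity. Section 3 verifies the criteria for semisimple groups. Section 4 proves the positive results and the classification. Section 5 contains remarks and questions.

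\section{\textsc{Weight Inverses and Representations}}

We write $A_1(G)$ for the closed unit ball of $A(G)$, and $M_u$ for multiplication by $u$ on $L^2(G)$. Haar measures are left invariant, are denoted by $m$ or $dg$, and have mass one on compact groups. We use the following standard facts, see \cite{Eym,KL}.

\begin{enumerate}[(F1)]
\item Compactly supported functions are dense in $A(G)$, and for each compact set some such function equals $1$ on it. A closed ideal contains every compactly supported $u\in A(G)$ that vanishes near its hull. Conjugation, inversion and translations are isometries, and translations act norm continuously. If $G$ is a Lie group then $C_c^\infty(G)\subset A(G)$.

\item Let $H$ be a closed subgroup. Restriction is a quotient map of $A(G)$ onto $A(H)$, and its adjoint is the injective $*$-homomorphism $\iota_H:VN(H)\to VN(G)$. Each function in $A(G)$ vanishing on $H$ is a limit of compactly supported ones vanishing near $H$ \cite{Herz,TT}. If $H$ is open then $A(H)$, and if $H$ is compact and normal then $A(G/H)$, is isometrically a subalgebra of $A(G)$.

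\item Let $B_r(G)=C_r^*(G)^*$ be the reduced Fourier--Stieltjes algebra. For $c\in B_r(G)$ there is a net $(u_i)$ in $A(G)$ with $\|u_i\|\le\|c\|$ and $\|u_iv-cv\|\to0$ for all $v\in A(G)$ \cite{GL}. If $N$ is a closed amenable normal subgroup, then $A(G/N)\subset B_r(G)$ isometrically. Both statements are used in this form in \cite[Section 2]{LSS}.
\end{enumerate}

Let $(W\xi)(s,t)=\xi(ts,t)$ be the fundamental unitary. Then $\Gamma(x)=W^*(I\otimes x)W$ is the coproduct of $VN(G)$, and $(u\otimes\iota)(W^*)=M_u$. A positive injective $\omega\in VN(G)$ is a \emph{weight inverse} in the sense of \cite{GT} if
$$\omega^2\otimes\omega^2\le\Gamma(\omega^2).$$
We only need invertible $\omega$. Every positive invertible element of $VN(G)$ satisfies this inequality after multiplication by a small positive scalar. Scalars play no role below, so we leave $\omega$ unnormalised.

\begin{defn}
For positive invertible $\omega\in VN(G)$ put
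$$\lambda_\omega(u)=\omega^{-1}M_u\,\omega,\qquad u\in A(G).$$
We call $\omega$ an \emph{admissible weight} if $\lambda_\omega$ is contractive for the norm of $A(G)$.
\end{defn}

Up to the inversion $u\mapsto\check u$, this is the representation $\lambda_\Omega$ of the Beurling-Fourier algebra $A(G,\omega)$ constructed in \cite[Section 2]{GT}. It is non-degenerate and completely bounded.

\begin{lem}\label{weights}
Let $\omega\in VN(G)$ be positive and invertible.
\begin{enumerate}[$(i)$]
\item $\omega$ is admissible if and only if $\|\omega(u\xi)\|\le\|\omega\xi\|$ for all $u\in A_1(G)$ and $\xi\in L^2(G)$.
\item If $\lambda_\omega$ is a $*$-representation, then $\omega$ is a scalar.
\item $\|\lambda_\omega\|_{cb}^2=\|(I\otimes\omega^{-1})\Gamma(\omega^2)(I\otimes\omega^{-1})\|$.
\item Suppose that $\omega^2=I+\iota_H(\lambda_H(k))$, where $H$ is a closed subgroup, $k\in C_c(H)$, and $k(s)\ne0$ for some $s\ne e$. Then $\lambda_\omega$ is not completely contractive.
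\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ follows from $\lambda_\omega(\bar u)^*=\omega M_u\omega^{-1}$. The same formula shows that in $(ii)$ the operator $\omega^2$ commutes with every $M_u$. It is then a multiplication operator commuting with right translations, and hence a scalar.

$(iii)$ We have $\lambda_\omega(u)=(u\otimes\iota)(U)$ with $U=(I\otimes\omega^{-1})W^*(I\otimes\omega)$. Therefore $\|\lambda_\omega\|_{cb}^2=\|UU^*\|$, which is the stated norm.

$(iv)$ If $\lambda_\omega$ is completely contractive, then $\Gamma(\omega^2)\le I\otimes\omega^2$ by $(iii)$. Apply a normal state $v\in A(G)$ with $v(s)\neq1$ to the first leg. This gives $\lambda_H((1-v)k)\ge0$, so $\Delta_H^{1/2}(1-v)k$ is a continuous positive definite function on $H$, where $\Delta_H$ is the modular function. It vanishes at $e$ but not at $s$, which is impossible.
\end{proof}

For a continuous function $u$ with $|u|\le1$ we write
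$$\Gr(u)=\sum_{n\ge1}|u|^{2n}=\frac{|u|^2}{1-|u|^2}.$$
This is a lower semicontinuous function with values in $[0,\infty]$.

\begin{defn}
The group $G$ is \emph{transient} if there is a non-zero, finite, positive Radon measure $\nu$ with compact support such that
\begin{equation}\label{trans}
\sup_{u\in A_1(G)}\int_G\Gr(u)\,d\nu<\infty.
\end{equation}
\end{defn}

A discrete group is not transient, since $A_1(G)$ contains the indicator functions of points.

\begin{lem}\label{transient}
Let $G$ be a locally compact group and $N$ a closed normal subgroup.
\begin{enumerate}[$(i)$]
\item If $G$ is transient, then \eqref{trans} holds for $d\nu=f\,dg$, for every $0\le f\in C_c(G)$.
\item If $G/N$ or some closed subgroup of $G$ is transient, then so is $G$.
\item If $G$ is transient and $N$ is amenable, then $G/N$ is transient.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ As $A_1(G)$ is translation invariant, \eqref{trans} passes from $\nu$ to $\varphi*\nu$ for $0\le\varphi\in C_c(G)$. If $\varphi\geq1$ on $(\supp f)(\supp\nu)^{-1}$, then the density of $\varphi*\nu$ is bounded below on $\supp f$ by a positive constant.

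$(ii)$ For a subgroup use the same measure and (F2). For a quotient we use Herz's majorisation. Write $u\in A_1(G)$ as $\langle\lambda(\cdot)\xi,\eta\rangle$ with $\|\xi\|,\|\eta\|\le1$. Put $\xi'(gN)=(\int_N|\xi(gn)|^2dn)^{1/2}$, and define $\eta'$ likewise. By Weil's formula and the Cauchy--Schwarz inequality, $v=\langle\lambda_{G/N}(\cdot)\xi',\eta'\rangle$ lies in $A_1(G/N)$ and $|u(g)|\le v(gN)$. Hence, for $0\le f\in C_c(G)$,
$$\int_G\Gr(u)f\,dg\le\int_{G/N}\Gr(v)(gN)\Big(\int_Nf(gn)\,dn\Big)d(gN),$$
and the right-hand side is uniformly bounded by $(i)$.

$(iii)$ By (F3), each $c\in A_1(G/N)$ is a uniform limit on $\supp\nu$ of elements of $A_1(G)$. So each partial sum of $\sum_n\int|c|^{2n}d\nu$ is at most the supremum in \eqref{trans}. Thus the image of $\nu$ on $G/N$ satisfies \eqref{trans}.
\end{proof}

The next two propositions are our sources of counterexamples.

\begin{prop}\label{weight1}
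A transient group has an admissible weight $\omega$ for which $\lambda_\omega$ is not completely contractive.
\end{prop}

\begin{proof}
Take $0\le f\in C_c(G)$ with $\int f=1$. For $u\in A_1(G)$ and $g\in G$, the function $s\mapsto u(s^{-1}g)$ belongs to $A_1(G)$. By Lemma~\ref{transient}$(i)$ there is $C>0$ such that
$$\int_Gf(s)\,\Gr(u)(s^{-1}g)\,ds\le C,\qquad u\in A_1(G),\ g\in G.$$
For $\xi\in C_c(G)$, the Cauchy--Schwarz inequality then gives
$$|\lambda(f)(u\xi)(g)|^2\le C\int_Gf(s)\,\big((1-|u|^2)|\xi|^2\big)(s^{-1}g)\,ds.$$
Integrating in $g$, we get $\|\lambda(f)(u\xi)\|^2\le C(\|\xi\|^2-\|u\xi\|^2)$. With $\omega^2=I+C^{-1}\lambda(f)^*\lambda(f)$ this says that $\|\omega(u\xi)\|\le\|\xi\|$. As $\|\xi\|\le\|\omega\xi\|$, the weight $\omega$ is admissible. Since $G$ is not discrete, Lemma~\ref{weights}$(iv)$ applies with $H=G$ and $k=C^{-1}f^**f$.
\end{proof}

A compact group is never transient, because of the constant functions. We therefore treat these separately. For a non-trivial compact group $L$ let
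$$\kappa(L)=\sup\int_L\Gr(\langle\rho(\cdot)\xi,\eta\rangle)\,dm,$$
where $\rho$ runs over the non-trivial irreducible unitary representations and $\xi,\eta$ over unit vectors.

\begin{prop}\label{weight2}
Let $L$ be a non-trivial compact subgroup of $G$ with $\kappa=\kappa(L)<\infty$, and let $P_L=\int_L\lambda(s)\,ds$. Then $\omega=(I+\kappa^{-1}P_L)^{1/2}$ is admissible, and $\|\lambda_\omega\|_{cb}^2\ge1+\kappa^{-1}$.
\end{prop}

\begin{proof}
For $\zeta\in L^2(L)$ put $\|\zeta\|_\kappa^2=\|\zeta\|^2+\kappa^{-1}|\int_L\zeta|^2$. We claim that
\begin{equation}\label{onL}
\|v\zeta\|_\kappa\le\|\zeta\|_\kappa,\qquad v\in A_1(L).
\end{equation}
The set of $v$ satisfying this for all $\zeta$ is closed and convex. By the Peter--Weyl theorem we may thus assume that $v=\langle\rho(\cdot)\xi,\eta\rangle$, with $\rho$ irreducible and $\xi,\eta$ unit vectors. If $\rho$ is trivial, then $v$ is a unimodular constant and \eqref{onL} is clear. Otherwise
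$$\Big|\int_Lv\zeta\Big|^2\le\int_L\Gr(v)\int_L(1-|v|^2)|\zeta|^2\le\kappa\,(\|\zeta\|^2-\|v\zeta\|^2),$$
so $\|v\zeta\|_\kappa\le\|\zeta\|\le\|\zeta\|_\kappa$.

For a function $\zeta$ on $G$ and $g\in G$, let $\zeta^g(s)=\zeta(sg)$, $s\in L$. If $\zeta\in C_c(G)$, then $\|\omega\zeta\|^2=\int_G\|\zeta^g\|_\kappa^2\,dg$. If $u\in A_1(G)$, then $u^g\in A_1(L)$. Integrating \eqref{onL} shows that $\omega$ is admissible.

The norm in Lemma~\ref{weights}$(iii)$ may be computed in $VN(L)\bar\otimes VN(L)$. Consider the block of $\bar\rho\otimes\rho$, where $\rho$ is irreducible and non-trivial. There $I\otimes\omega$ is the identity and $\Gamma(P_L)$ is a non-zero projection. This gives the lower bound.
\end{proof}

\section{\textsc{Peak Sets of Coefficients}}

\subsection{\textsc{Preliminaries on Length Functions}}

A \emph{length function} on $G$ is a continuous $\ell:G\to[0,\infty)$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. Its open balls $B_r=\{\ell<r\}$ satisfy $B_rB_r\subset B_{2r}$.

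Let $\rho$ be a unitary representation and $u=\langle\rho(\cdot)\xi,\eta\rangle$, with unit vectors $\xi,\eta$. If $p_\xi$ denotes the projection onto $\C\xi$, then $\|p_\xi-p_\eta\|^2=1-|\langle\xi,\eta\rangle|^2$. Hence
\begin{equation}\label{length}
\ell(g)=\|p_{\rho(g)\xi}-p_\xi\|=\big(1-|\langle\rho(g)\xi,\xi\rangle|^2\big)^{1/2}
\end{equation}
is a length function. Let $E_r=\{1-|u|^2<r^2\}$. This is the set of $g$ with $\|p_{\rho(g)\xi}-p_\eta\|<r$, so the triangle inequality gives
\begin{equation}\label{EB}
E_r^{-1}E_r\subset B_{2r},\qquad\text{and therefore}\qquad m(E_r)\le m(B_{2r}).
\end{equation}
Suppose that $m(E_r)\le Cr^3$ for all $0<r\le r_0$. Then $\{|u|=1\}$ is a null set, and splitting $E_r$ into the sets $E_{2^{-j}r}\setminus E_{2^{-j-1}r}$ gives
\begin{equation}\label{dyadic}
\int_{E_r}\Gr(u)\,dm\le\sum_{j\ge0}\frac{4^{j+1}}{r^2}\cdot\frac{Cr^3}{8^j}=8Cr,\qquad 0<r\le r_0.
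\end{equation}
Outside $E_r$ we have $\Gr(u)\le r^{-2}|u|^2$.

We obtain the cubic bound from two doubling inequalities. They are stated for compact sets, and extend to open sets by inner regularity.

\begin{enumerate}[(D1)]
\item (Jing--Tran--Zhang \cite[Theorem 1.1]{JTZ}.) Let $S$ be a connected semisimple Lie group with finite centre and maximal compact subgroup $K$. Then $m(X^2)\ge2^{\dim S/K}m(X)$ for all compact $X\subset S$.

\item (Machado \cite[Theorem 1.1]{Mac}.) Let $L$ be a non-trivial compact connected Lie group, $n$ the least codimension of a proper closed subgroup, and $\varepsilon>0$. There is $\alpha>0$ such that $m(X^2)\ge(2^n-\varepsilon)m(X)$ for all compact $X\subset L$ with $m(X)\le\alpha$.
\end{enumerate}

\subsection{\textsc{Non-compact Groups}}

\begin{prop}\label{noncompact}
If $d(G)\ge3$, then $G$ is transient.
\end{prop}

\begin{proof}
By Lemma~\ref{transient}$(ii)$ it suffices to treat the semisimple quotient $S$ of $G_e$ that defines $d(G)$. Since $\Gr(u)$ increases with $|u|$, we need only consider $u=\langle\lambda(\cdot)\xi,\eta\rangle$ with unit vectors $\xi,\eta\in L^2(S)$. Let $\ell$ be given by \eqref{length}.

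By the Kunze--Stein phenomenon \cite{Cow}, $A(S)$ embeds continuously in $L^4(S)$. On $B_{1/2}$ we have $|\langle\lambda(\cdot)\xi,\xi\rangle|^2>3/4$. Hence $m(B_{1/2})\le C_0$, with $C_0$ depending only on $S$. By (D1), $m(B_{2r})\ge8m(B_r)$ for all $r$. Given $r\le1/2$, choose $j\geq0$ with $1/4<2^jr\le1/2$. Then
$$m(B_r)\le8^{-j}C_0\le64C_0r^3.$$
Now \eqref{EB} and \eqref{dyadic} bound $\int_{E_{1/4}}\Gr(u)$ independently of $u$, and $\Gr(u)\le16$ outside $E_{1/4}$. So \eqref{trans} holds for the restriction of $m$ to any compact neighbourhood of $e$.
\end{proof}

\subsection{\textsc{Compact Groups}}

\begin{lem}\label{balls}
Let $L$ be a compact connected simple Lie group of rank at least two, and let $\delta>0$. There is $C=C(L,\delta)$ such that every length function on $L$ with $\max\ell\ge\delta$ satisfies $m(B_r)\le Cr^3$ for all $r>0$.
\end{lem}

\begin{proof}
A proper closed subgroup of codimension $n$ gives an almost faithful isometric action of $L$ on a connected $n$-manifold. Thus $8\le\dim L\le n(n+1)/2$, and $n\ge4$. By (D2) there is $\alpha>0$ such that $m(B_{2r})\ge8m(B_r)$ whenever $m(B_r)\le\alpha$.

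As $L$ is connected, there are points $g_j$ with $\ell(g_j)=2rj$ for all integers $0\le j\le\delta/(2r)$. On $g_jB_r$ we have $|\ell-2rj|<r$, so these sets are disjoint. Hence $m(B_r)\le2r/\delta$, and the doubling inequality holds for all $r\le r_0=\alpha\delta/2$. If $j\ge0$ is the least integer with $2^jr>r_0$, then $m(B_r)\le8^{-j}\le(r/r_0)^3$.
\end{proof}

\begin{prop}\label{compact}
If $L$ is a compact connected simple Lie group of rank at least two, then $\kappa(L)<\infty$. Moreover, $\kappa(SU(4n))\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $u$ be a coefficient as in the definition of $\kappa(L)$, and let $\ell$ be given by \eqref{length}. By Schur orthogonality,
$$\int_L(1-\ell^2)\,dm=\int_L|u|^2\,dm=\frac1{\dim\rho}\le\frac12.$$
Hence $\max\ell\ge1/\sqrt2$. Lemma~\ref{balls} and \eqref{EB} give $m(E_r)\le Cr^3$ for all $r$, with $C$ depending only on $L$. By \eqref{dyadic},
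\begin{equation}\label{kappabound}
\int_L\Gr(u)\,dm\le\frac1{r^2\dim\rho}+8Cr,\qquad r>0.
\end{equation}
This proves the first claim.

Now let $L=SU(4n)$. Then $\dim\rho\ge4n$, so it suffices to show that $C$ can be chosen independently of $n$. We use the classical fact that every $g\in L$ is a product of four selfadjoint unitaries of trace zero (compare \cite{Rad}). Indeed, assume that $g=\diag(z_1,\dots,z_{4n})$, and put $w_j=z_1\cdots z_j$. Then
$$g=\diag(w_1,\bar w_1,\dots,w_{4n-1},\bar w_{4n-1})\,\diag(1,w_2,\bar w_2,\dots,w_{4n-2},\bar w_{4n-2},1).$$
After a permutation of the basis, each factor is a direct sum of blocks
$$\begin{pmatrix}w&0\\0&\bar w\end{pmatrix}=\begin{pmatrix}0&w\\ \bar w&0\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The four resulting unitaries are conjugate in $L$ to $\diag(1,1,-1,-1)\otimes I_n$. Apply this to a point where $\ell$ is maximal. We find a conjugate $H$ of $SU(4)\otimes I_n$ with $\max_H\ell\ge\delta=1/(4\sqrt2)$. By the inclusion in \eqref{EB} and Lemma~\ref{balls},
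$$m(E_r)=\int_Lm_H(H\cap g^{-1}E_r)\,dg\le m_H(H\cap B_{2r})\le8\,C(SU(4),\delta)\,r^3.$$
So \eqref{kappabound} holds with a constant that does not depend on $n$.
\end{proof}

\begin{cor}\label{notcb}
For the compact group $G=\prod_{n\ge1}SU(4n)$, the algebra $A(G)$ has a non-degenerate contractive representation that is not completely bounded. In particular, it is not similar to a $*$-representation.
\end{cor}

\begin{proof}
Let $\omega_n$ be the weight that Proposition~\ref{weight2} attaches to the subgroup $SU(4n)$. The representation $\bigoplus_n\lambda_{\omega_n}$ is contractive, and $\|\lambda_{\omega_n}\|_{cb}\to\infty$ by Proposition~\ref{compact}.
\end{proof}

\section{\textsc{Contractive Representations and the Structure of $G$}}

We say that $G$ has \emph{property $(*)$} if every contractive representation of $A(G)$ is a $*$-representation. By Proposition~\ref{weight1}, a group with property $(*)$ is not transient.

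\subsection{\textsc{Localisation and Extensions}}

The first lemma is a version of the usual localisation over a central subalgebra of a $C^*$-algebra. Functions on $G/H$ are regarded as functions on $G$.

\begin{lem}\label{local}
Let $\pi$ be a contractive representation of $A(G)$, and let $H$ be a closed subgroup with property $(*)$. Let $\mathcal D$ be a set of continuous functions on $G/H$ which separates points and satisfies $\mathcal D\cdot A(G)\subset A(G)$. Assume that there are commuting selfadjoint operators $\theta(c)$, $c\in\mathcal D$, with
\begin{equation}\label{theta}
\theta(c)\pi(u)=\pi(u)\theta(c)=\pi(cu),\qquad u\in A(G).
\end{equation}
Then $\pi$ is a $*$-representation.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the $C^*$-algebra generated by $\pi(A(G))$ and $\theta(\mathcal D)$, and let $\tau$ be an irreducible $*$-representation of $\mathcal B$. Each $\theta(c)$ is central, so $\tau(\theta(c))$ is a scalar $\chi(c)$. The closed ideal $J=\ker(\tau\circ\pi)$ contains $(c-\chi(c))u$ for all $u\in A(G)$. Every $c\in\mathcal D$ is therefore constant on the hull of $J$, and the hull lies in a single coset $gH$.

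By (F1) and (F2), $J$ contains all functions vanishing on $gH$, and
$$\tau(\pi(u))=\pi'\big(u(g\,\cdot)|_H\big)$$
for a contractive representation $\pi'$ of $A(H)$. As $\pi'$ is a $*$-representation, $\tau(\pi(\bar u)-\pi(u)^*)=0$. This holds for all $\tau$, so $\pi(\bar u)=\pi(u)^*$.
\end{proof}

For a representation $\pi$ on $\h$, let $\h_0$ be the closed span of $\pi(A(G))\h$, and let $\pi_0$ be the restriction of $\pi$ to $\h_0$. It is non-degenerate by (F1).

\begin{lem}\label{degenerate}
Assume that $G$ is not transient. If $\pi$ is contractive and $\pi_0$ is a $*$-representation, then $\pi$ is a $*$-representation.
\end{lem}

\begin{proof}
It suffices to show that $\pi(v)h=0$ when $h\perp\h_0$ and $v\in A(G)$ has compact support. Suppose that $k=\pi(v)h\ne0$. There is a non-zero positive measure $\nu$ on $\supp v$ with $\langle\pi_0(w)k,k\rangle=\int w\,d\nu$ for $w\in A(G)$. Fix $u\in A_1(G)$ and write
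$$T=\pi(u)=\begin{pmatrix}T_0&D\\0&0\end{pmatrix}\qquad\text{on }\h_0\oplus\h_0^\perp.$$
Since $TT^*\le I$, we have $DD^*\le I-T_0T_0^*$. By Douglas's factorisation lemma, $Dh=(I-T_0T_0^*)^{1/2}h'$ for some $h'\in\h_0$ with $\|h'\|\le\|h\|$. The operator $T_0$ is normal, so
$$\|T^nh\|^2=\|T_0^{n-1}Dh\|^2=\|T_0^{n-1}h'\|^2-\|T_0^nh'\|^2,\qquad n\ge1.$$
Summing over $n$, we obtain
$$\int\Gr(u)\,d\nu=\sum_{n\ge1}\|T_0^nk\|^2=\sum_{n\ge1}\|\pi(v)T^nh\|^2\le\|v\|^2\|h\|^2.$$
Thus $G$ is transient, contrary to the assumption.
\end{proof}

\begin{prop}\label{permanence}
The group $G$ has property $(*)$ in each of the following cases:
\begin{enumerate}[$(i)$]
\item $G$ has an open subgroup with property $(*)$;
\item $G$ is abelian;
\item $G$ has a closed amenable normal subgroup $N$ such that $N$ and $G/N$ have property $(*)$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ Let $H$ be the open subgroup. The functions in $A(G)$ supported in a given coset $gH$ form an isometric, $*$-preserving copy of $A(H)$. These copies span a dense subspace, and $\pi(\bar u)=\pi(u)^*$ holds on each of them.

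In cases $(ii)$ and $(iii)$, Lemma~\ref{transient}$(iii)$ shows that $G$ is not transient; in $(ii)$ we apply it with $N=G$. By Lemma~\ref{degenerate} we may assume that $\pi$ is non-degenerate. We extend it as in \cite{LSS}. For $c\in B_r(G)$ and $(u_i)$ as in (F3), the operators $\pi(u_i)$ are bounded by $\|c\|$, and $\pi(u_i)\pi(v)\to\pi(cv)$. They therefore converge strongly to an operator $\theta(c)$ satisfying \eqref{theta}. By non-degeneracy, $\theta$ is a contractive representation of $B_r(G)$.

$(ii)$ Each character $\gamma$ of $G$ has norm one in $B_r(G)$, and $\theta(1)=I$. The contractions $\theta(\gamma)$ and $\theta(\bar\gamma)$ are mutually inverse, hence unitary and adjoint to each other. Apply Lemma~\ref{local} with $H=\{e\}$, taking for $\mathcal D$ the real and imaginary parts of the characters. The trivial group has property $(*)$ because a contractive idempotent is selfadjoint.

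$(iii)$ The restriction of $\theta$ to $A(G/N)$ is contractive, hence a $*$-representation. Apply Lemma~\ref{local} with $H=N$, taking for $\mathcal D$ the real functions in $A(G/N)$.
\end{proof}

\subsection{\textsc{The Two-dimensional Case}}

An operator $T$ is \emph{accretive} if $\re T=(T+T^*)/2\ge0$. If $T$ is accretive and invertible, then so is $T^{-1}$. The next lemma is closely related to the theorem of DePrima and Richard \cite{DR} that an operator whose powers are all accretive is positive. We give a direct proof.

\begin{lem}\label{accretive}
Let $X$ be a smooth manifold and $\theta:C_c^\infty(X)\to B(\h)$ a homomorphism such that $\theta(c)$ is accretive whenever $c\ge0$. Then $\theta(c)$ is selfadjoint for all real $c$.
\end{lem}

\begin{proof}
For real $c$ write $\theta(c)=E(c)+iF(c)$ with $E(c)$ and $F(c)$ selfadjoint. If $0\le c<1$, then $c'=c/(1-c)$ is a non-negative element of $C_c^\infty(X)$, and
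$$I-\theta(c)=(I+\theta(c'))^{-1}.$$
This operator is accretive, so $E(c)\le I$. By scaling, $0\le E(c)\le I$ whenever $0\le c\le1$.

Each real $c\in C_c^\infty(X)$ with $|c|\le1$ satisfies $-\chi\le c\le\chi$ for some $\chi\in C_c^\infty(X)$ with $0\le\chi\le1$. Hence $\|E(c)\|\le\|c\|_\infty$, and $E$ extends to a positive contraction on $C_0(X)$. Kadison's inequality \cite{Kad} now gives
$$E(c)^2\le E(c^2)=\re\big(\theta(c)^2\big)=E(c)^2-F(c)^2.$$
Therefore $F(c)=0$.
\end{proof}

\begin{prop}\label{two}
The groups $SO(3)$ and $PSL_2(\R)$ have property $(*)$.
\end{prop}

\begin{proof}
Let $S$ be either group. Let $K$ be the circle subgroup for which $X=S/K$ is the sphere or the hyperbolic plane. Choose a unit vector $\xi\in L^2(S)$ which is smooth, non-negative, left $K$-invariant and compactly supported. Put $u=\langle\lambda(\cdot)\xi,\xi\rangle$. Then $u\in A_1(S)\cap C_c^\infty(S)$ and $0\le u\le1$. The set $\{u=1\}$ is the stabiliser of $\xi$, a compact subgroup containing $K$. We take $\supp\xi$ so close to $K$ that this subgroup equals $K$.

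For $0<r<1$ let
$$k_r=\sum_{n\ge1}r^nu^n=\frac{ru}{1-ru}\in A(S),\qquad a_r=\int_Sk_r\,dm.$$
The smooth function $u$ attains its maximum on $K$, so $1-u\le C\operatorname{dist}(\cdot,K)^2$ near $K$. As $K$ has codimension two, $u/(1-u)$ is not integrable. By monotone convergence, $a_r\to\infty$ as $r\to1$. Outside any neighbourhood of $K$, the functions $k_r$ are uniformly bounded and supported in $\supp u$. So the probability densities $k_r/a_r$ concentrate on $K$.

Let $0\le c\in C_c^\infty(X)$, viewed as a right $K$-invariant element of $A(S)$. Since $S$ is unimodular,
\begin{equation}\label{convolution}
c*k_r=\int_Sk_r(g)\,c(\cdot\,g^{-1})\,dg=\int_Sc(g)\,k_r(g^{-1}\,\cdot)\,dg,
\end{equation}
where the integrals converge in $A(S)$. The first formula and the continuity of translations show that $a_r^{-1}\,c*k_r\to c$ in $A(S)$.

Now let $\pi$ be a contractive representation of $A(S)$. For $g\in S$ the operator $T_g=\pi(u(g^{-1}\,\cdot))$ is a contraction. Hence
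$$I+\pi(k_r(g^{-1}\,\cdot))=(I-rT_g)^{-1}$$
is accretive. The second formula in \eqref{convolution} gives $\re\pi(c*k_r)\ge-\|c\|_{L^1(S)}I$. Dividing by $a_r$ and letting $r\to1$, we find that $\re\pi(c)\ge0$.

By Lemma~\ref{accretive}, $\pi(c)$ is selfadjoint for every real $c\in C_c^\infty(X)$. The abelian group $K$ has property $(*)$. Lemma~\ref{local}, with $H=K$ and $\theta(c)=\pi(c)$, completes the proof.
\end{proof}

\subsection{\textsc{The Classification}}

We can now prove the main result of the paper.

\begin{thm}\label{main}
For a locally compact group $G$ the following are equivalent:
\begin{enumerate}[$(i)$]
\item every contractive representation of $A(G)$ is a $*$-representation;
\item every contractive representation of $A(G)$ is completely contractive;
\item every admissible weight in $VN(G)$ is a scalar;
\item $d(G)\le2$, and no compact connected simple Lie group of rank at least two is a closed subgroup of $G$.
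\end{enumerate}
\end{thm}

\begin{proof}
Condition $(i)$ clearly implies $(ii)$, and it implies $(iii)$ by Lemma~\ref{weights}$(ii)$.

Suppose that $(iv)$ fails. If $d(G)\ge3$, apply Propositions~\ref{noncompact} and~\ref{weight1}. If $G$ contains a compact simple subgroup of rank at least two, apply Propositions~\ref{compact} and~\ref{weight2}. In both cases we get an admissible $\omega$ for which $\lambda_\omega$ is not completely contractive. Such an $\omega$ is not a scalar, so $(ii)$ and $(iii)$ fail.

It remains to prove that $(iv)$ implies $(i)$. We do this in four steps.

\emph{Step 1. If a compact connected simple Lie group $\Sigma$ is a quotient of a compact subgroup $C$ of $G$, then $\Sigma$ has rank one.}
The identity component $C_e$ maps onto $\Sigma$. It is itself a quotient of $Z\times\prod_j\Sigma_j$, where $Z$ is compact abelian and the $\Sigma_j$ are compact, simply connected simple Lie groups \cite[Theorem 9.24]{HM}. Some $\Sigma_j$ has non-trivial image in $\Sigma$. This image is connected and normal, so it is all of $\Sigma$. The image of $\Sigma_j$ in $G$ is then a compact connected Lie group locally isomorphic to $\Sigma$, and $(iv)$ applies.

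\emph{Step 2. Let $H$ be a closed subgroup of $G$, and $C$ a compact normal subgroup of $H$ such that $Q=H/C$ is a connected Lie group with $d(Q)\le2$. Then $Q$ has property $(*)$.}
Let $R$ be the solvable radical of $Q$. The quotient of $Q/R$ by its centre is a product of simple groups with trivial centre. By Levi's theorem and Weyl's compactness theorem, each compact factor is a quotient of a compact subgroup of $Q$. The preimage of that subgroup in $H$ is compact, so the factor is $SO(3)$ by Step 1. The product of the non-compact factors is trivial or $PSL_2(\R)$.

Take the closed derived series of $R$, then the centre of $Q/R$, then the compact factors one at a time, and last the non-compact part. This gives a chain
$$\{e\}=Q_0\subset Q_1\subset\dots\subset Q_n=Q$$
of closed normal subgroups. All terms except possibly $Q_n$ are amenable, and each $Q_{j}/Q_{j-1}$ is abelian, $SO(3)$ or $PSL_2(\R)$. Propositions~\ref{permanence} and~\ref{two} give the claim by induction on $j$.

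\emph{Step 3. Every compact subgroup $C$ of $G$ has property $(*)$.}
If $C/N$ is a Lie group, its identity component has property $(*)$ by Step 2. So does $C/N$, by Proposition~\ref{permanence}$(i)$. By the Peter--Weyl theorem, the corresponding subalgebras $A(C/N)$ span a dense subspace of $A(C)$. A contractive representation of $A(C)$ is a $*$-representation on each of them, and hence on $A(C)$.

\emph{Step 4. The group $G$ has property $(*)$.}
By the Gleason--Yamabe theorem \cite{MZ}, $G$ has an open subgroup $H$ with a compact normal subgroup $C$ such that $Q=H/C$ is a connected Lie group. The group $G_e$ maps onto $Q$ with compact kernel, so $d(Q)=d(G)\le2$. By Steps 2 and 3, both $Q$ and $C$ have property $(*)$. Proposition~\ref{permanence}$(iii)$ gives it for $H$, and Proposition~\ref{permanence}$(i)$ gives it for $G$.
\end{proof}

\begin{cor}
A compact group $G$ has property $(*)$ if and only if every simple Lie quotient of $G_e$ is $SU(2)$ or $SO(3)$.
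\end{cor}

\begin{proof}
Here $d(G)=0$. By Step 1 above, condition $(iv)$ implies the condition on quotients. Conversely, $G_e/Z(G_e)$ is a product of simple Lie quotients of $G_e$ \cite[Theorem 9.24]{HM}. A compact connected simple subgroup of $G$ maps non-trivially, hence with finite kernel, into one of them. If they all have rank one, so does the subgroup.
\end{proof}

\begin{example}
Property $(*)$ holds whenever $G_e$ is solvable. It also holds for
$$SU(2),\quad SO(4),\quad \R^3\rtimes SO(3),\quad SL_2(\R),\quad \R^2\rtimes SL_2(\R),\quad SU(2)\times SL_2(\R).$$
It fails for
$$SU(3),\quad SO(5),\quad SL_2(\C),\quad SL_3(\R),\quad SL_2(\R)\times SL_2(\R).$$
In particular, it is not preserved by direct products, and amenability of $N$ cannot be dropped from Proposition~\ref{permanence}$(iii)$. The group $SU(3)$ shows that ``completely contractive'' cannot be weakened to ``contractive'' in the theorems of \cite{BS,BDS,LSS,KY} quoted in the introduction.
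\end{example}

\section{\textsc{Remarks and Open Questions}}

Machado's inequality (D2) enters only through Lemma~\ref{balls}. The positive results, and the counterexamples with $d(G)\ge3$, do not depend on it.

The representations $\lambda_\omega$ that prove Theorem~\ref{main} are all similar to $*$-representations. To destroy similarity in Corollary~\ref{notcb} we used infinitely many simple factors of growing rank.

\begin{question}
If $G$ is a Lie group, is every contractive representation of $A(G)$ similar to a $*$-representation?
\end{question}

By Proposition~\ref{weight2}, the constant $\kappa(L)$ gives a lower bound for the completely bounded norms that contractive representations of $A(L)$ can have. For the coefficient $u(g)=g_{11}$ on $SU(n)$, the variable $|u|^2$ has density $(n-1)(1-s)^{n-2}$ on $[0,1]$. Hence $\int\Gr(u)\,dm$ equals $1/(n-2)$ for $n\ge3$, and is infinite for $n=2$.

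\begin{question}
Is $\kappa(SU(n))=1/(n-2)$ for all $n\ge3$?
\end{question}

Finally, for compact quantum groups the completely contractive problem is solved in \cite{KY}, while Theorem~\ref{main} treats the contractive problem only for convolution algebras of the form $A(G)$.

\begin{question}
For which compact or discrete quantum groups $\mathbb G$ is every contractive representation of $L^1(\mathbb G)$ a $*$-representation?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDS} M. Brannan, M. Daws, E. Samei, \emph{Completely bounded representations of convolution algebras of locally compact quantum groups}, M\"unster J. Math. 6 (2013), 445--482.

\bibitem{BS} M. Brannan, E. Samei, \emph{The similarity problem for Fourier algebras and corepresentations of group von Neumann algebras}, J. Funct. Anal. 259 (2010), 2073--2097.

\bibitem{BY} M. Brannan, S.-G. Youn, \emph{On the similarity problem for locally compact quantum groups}, J. Funct. Anal. 276 (2019), 1313--1337.

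\bibitem{CS} Y. Choi, E. Samei, \emph{Quotients of Fourier algebras, and representations which are not completely bounded}, Proc. Amer. Math. Soc. 141 (2013), 2379--2388.

\bibitem{Cow} M. Cowling, \emph{The Kunze--Stein phenomenon}, Ann. of Math. 107 (1978), 209--234.

\bibitem{DR} C. R. DePrima, B. K. Richard, \emph{A characterization of the positive cone of $B(\mathfrak h)$}, Indiana Univ. Math. J. 23 (1973), 163--172.

\bibitem{ER} E. G. Effros, Z.-J. Ruan, \emph{Operator space tensor products and Hopf convolution algebras}, J. Operator Theory 50 (2003), 131--156.

\bibitem{Eym} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France 92 (1964), 181--236.

\bibitem{FW} B. Forrest, P. Wood, \emph{Cohomology and the operator space structure of the Fourier algebra and its second dual}, Indiana Univ. Math. J. 50 (2001), 1217--1240.

\bibitem{GT} O. Giselsson, L. Turowska, \emph{Beurling-Fourier algebras and complexification}, arXiv:2005.02821.

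\bibitem{GL} E. E. Granirer, M. Leinert, \emph{On some topologies which coincide on the unit sphere of the Fourier--Stieltjes algebra $B(G)$ and of the measure algebra $M(G)$}, Rocky Mountain J. Math. 11 (1981), 459--472.

\bibitem{Herz} C. Herz, \emph{Harmonic synthesis for subgroups}, Ann. Inst. Fourier 23 (1973), 91--123.

\bibitem{HM} K. H. Hofmann, S. A. Morris, \emph{The Structure of Compact Groups}, de Gruyter, 1998.

\bibitem{JTZ} Y. Jing, C.-M. Tran, R. Zhang, \emph{A nonabelian Brunn--Minkowski inequality}, Geom. Funct. Anal. 33 (2023), 1048--1100.

\bibitem{Kad} R. V. Kadison, \emph{A generalized Schwarz inequality and algebraic invariants for operator algebras}, Ann. of Math. 56 (1952), 494--503.

\bibitem{KL} E. Kaniuth, A. T.-M. Lau, \emph{Fourier and Fourier--Stieltjes Algebras on Locally Compact Groups}, Math. Surveys Monogr. 231, Amer. Math. Soc., 2018.

\bibitem{KY} F. Khosravi, S.-G. Youn, \emph{Non-unitarizable representations of compact and discrete quantum groups}, arXiv:2608.27737.

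\bibitem{LSS} H. H. Lee, E. Samei, N. Spronk, \emph{Similarity degree of Fourier algebras}, J. Funct. Anal. 271 (2016), 593--609; corrigendum, arXiv:1808.08292.

\bibitem{Mac} S. Machado, \emph{Minimal doubling for small subsets in compact Lie groups}, arXiv:2401.14062.

\bibitem{MZ} D. Montgomery, L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

\bibitem{Rad} H. Radjavi, \emph{Products of Hermitian matrices and symmetries}, Proc. Amer. Math. Soc. 21 (1969), 369--372.

\bibitem{TT} M. Takesaki, N. Tatsuuma, \emph{Duality and subgroups, II}, J. Funct. Anal. 11 (1972), 184--190.

\end{thebibliography}

\end{document}
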